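\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Primordial perturbations through Type IV singularities of generalized
equation of state fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Type IV singularities of a fluid with $p=-\rho+f(\rho)$ can
be crossed consistently by its linear quantum perturbations. For any continuous
$f\geq 0$ for which the mode equation can be integrated, we prove that the
number density of the curvature quanta produced is finite if and only if $f$ is
positive and of Sobolev class $2$. Their energy density is finite if and only if
$f$ is positive and of class $5/2$. No power-law ansatz, slow-roll approximation
or small amplitude is assumed. For a term $|t-t_s|^\alpha$ in the Hubble rate,
with $\rho+p>0$, the two thresholds are $\alpha>5/2$ and $\alpha>3$. The
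primordial spectrum is then finite for every $\alpha>1$, although slow-roll
parameters diverge, and we obtain its oscillating tail in closed form. If instead
$\rho+p$ vanishes as $|t-t_s|^{\alpha-1}$, every local junction condition leaves
at least $\cot^2(\pi\alpha/2)$ quanta per mode in the short-wavelength limit.
We also give a fluid that crosses a Type IV singularity with finite energy
production, exits inflation, and predicts $n_s\simeq0.971$ and $r\simeq0.004$.
\end{abstract}

\maketitle

\section{Introduction}

The accelerating eras of the Universe can be described, without choosing a
microscopic model, by a fluid with a generalized equation of state (EoS)
\cite{inhomogen,bamba,mukhanov}. Such fluids often develop singularities at a
finite time \cite{barrow,NOT,review}. The mildest ones in the classification of
Ref.~\cite{NOT} are of Type IV: the scale factor, the energy density and the
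pressure stay finite, and only higher derivatives of the Hubble rate diverge.
The background can be continued through such a point, so it may occur during
inflation \cite{barrowgraham}.

Nojiri, Odintsov and Oikonomou \cite{NOO} showed that generalized fluids realize
this possibility. For $H=f_1(t)+f_2(t)(t_s-t)^\alpha$ they found that the
potential slow-roll parameters $\epsilon_V$, $\eta_V$ and $\xi_V^2$ diverge at
$t_s$ for $\alpha<2$, $\alpha<3$ and $\alpha<4$, respectively. They left open
whether this signals an instability, and the fluid that they compared with the
data gave too large a tensor-to-scalar ratio, $r\simeq0.14$. In scalar and $F(R)$
models, similar divergences were later read as an instability that may end
inflation \cite{OO}. A recent singular model fits the ACT data, but it ends in a
pressure singularity, where particle production is discussed qualitatively
\cite{oik26}.

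Several results on the perturbations themselves are available. Barrow and Lip
\cite{barrowlip} showed that, apart from special cases, each classical metric
mode stays bounded on approach to a sudden or milder singularity. This does not
control the sum over modes. Particle production has been studied for test fields
\cite{BBFH}, for which Bachelot \cite{bachelot} gave sufficient conditions for a
finite particle number. The curvature perturbation is more delicate than a test
field, because its equation involves $\dot H$ where that of a test field involves
only the scale factor. For the curvature perturbation, it is known that a jump in
a derivative of integer order produces oscillations in the spectrum with
power-law damping \cite{staro92,JSS,gong,briaud}, and the same holds for tensor
modes \cite{hoory}. To our knowledge, no necessary and sufficient condition on
the EoS has been given.

The purpose of this paper is to give such a condition. It applies to singularities
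of arbitrary shape and number, including logarithmic and oscillating ones, and it
replaces the slow-roll test of Ref.~\cite{NOO} by two sharp thresholds. The proof
uses the trace formulas of Zakharov and Faddeev \cite{ZF}, in the way that sum
rules are used in spectral theory to deduce the regularity of a potential from
scattering data \cite{SW,DK,KS,BD}. We derive the form that we need, since here
the coefficient of the equation may vanish and is not assumed differentiable.

The paper is organized as follows. In section II we state and prove the
criterion. In section III we compute the spectra for a power-law singularity with
$\rho+p>0$. In section IV we treat singularities with $\rho+p=0$, for an arbitrary
local junction condition. Section V contains a viable model, and the conclusions
are in section VI.

\section{Theoretical framework and a criterion for singular generalized EoS models}

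Consider Einstein gravity with a flat Friedmann-Robertson-Walker metric and a
fluid obeying
\begin{equation}\label{bg}
p=-\rho+f(\rho)\, ,\qquad H^2=\frac{\kappa^2}{3}\rho\, ,\qquad
\dot\rho=-3Hf(\rho)\, ,\qquad
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{3f}{2\rho}\, .
\end{equation}
On an expanding background, an inhomogeneous EoS $p=p(\rho,H)$ also takes this
form. We assume the null energy condition $f\geq0$. If $f$ has zeros, we take the
solution that does not pause at them.

The perturbations depend also on the sound speed in the rest frame of the fluid.
The adiabatic value $c_s^2=dp/d\rho$ is close to $-1$ during slow roll and makes
the problem ill posed. The indices of Refs.~\cite{bamba,NOO} are those of the
equivalent canonical scalar, which has $c_s=1$, and we adopt this value. With a
prime denoting the derivative with respect to conformal time $\tau$, the
curvature perturbation obeys $(z^2\zeta')'+k^2z^2\zeta=0$ \cite{GM}, that is,
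\begin{equation}\label{mode}
\zeta'=-\frac{ik}{z^2}\,\Pi\, ,\qquad \Pi'=-ikz^2\zeta\, ,\qquad
z^2=\frac{a^2f}{H^2}=\frac{2a^2\epsilon}{\kappa^2}\, .
\end{equation}
Another positive sound speed gives the same system, with $\tau$ replaced by
$\int c_s\,d\tau$ and $z^2$ by $z^2/c_s$. For gravitons, $z$ is replaced by $a$.
We write $Q=z'/z$.

Let all the singular times lie inside a compact interval $J$, outside which $z$
is smooth and positive. The initial state is an adiabatic vacuum of infinite
order, such as the Bunch-Davies state. Where $z$ is smooth, adiabatic modes of
infinite order are unique up to a phase and to terms that decay faster than any
power of $k$ \cite{LR}. We may therefore switch $Q$ off smoothly before and after
$J$. Omitting the factor $1/\sqrt{2k}$, the mode is then
\begin{equation}\label{AB}
z\zeta=e^{-ik\tau}\quad\text{(before)}\, ,\qquad
z\zeta=A_ke^{-ik\tau}+B_ke^{ik\tau}\quad\text{(after)}\, ,
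\end{equation}
with $|A_k|^2-|B_k|^2=1$. Apart from phases that tend to one, the switching
changes $B_k$ by $(1+|B_k|)\,O(k^{-\infty})$. It thus affects neither the
large-$k$ limits found below nor the convergence of
\begin{equation}\label{NE}
\mathcal N=\frac{1}{2\pi^2}\int_0^\infty k^2|B_k|^2dk\, ,\qquad
\mathcal E=\frac{1}{2\pi^2}\int_0^\infty k^3|B_k|^2dk\, .
\end{equation}
The number and energy densities of the quanta produced are $\mathcal N/a^3$ and
$\mathcal E/a^4$. If $\mathcal E$ is infinite, the perturbations cannot be
neglected in the Friedmann equation, and the assumed evolution is inconsistent.

Let $W^m$ be the Sobolev space of functions with $m$ square-integrable
derivatives. On the line it is defined by
$\int(1+\omega^2)^m|\hat g(\omega)|^2d\omega<\infty$, where
$\hat g(\omega)=\int g\,e^{-i\omega\tau}d\tau$, and on an interval it is defined
by restriction. Suppose that $H>0$, that $f\geq0$ is continuous, and that
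\begin{equation}\label{integrable}
\int\frac{d\rho}{f(\rho)^2}<\infty
\end{equation}
over the range of densities crossed during $J$. Since $d\tau=-d\rho/(3aHf)$, this
says that $z^{-2}$ is integrable, so that Eq.~(\ref{mode}) has a unique continuous
solution through $J$. Our main result is the following, where the conditions on
$f$ refer to the same range of densities.
\begin{itemize}
\item $\mathcal N$ is finite if and only if $f>0$ and $f\in W^2$.
\item $\mathcal E$ is finite if and only if $f>0$ and $f\in W^{5/2}$.
\item In every case,
\begin{equation}\label{bound}
\mathcal N\geq\frac{1}{16\pi}\int\left(Q'^2+Q^4\right)d\tau
=\frac{1}{16\pi}\int\left(\frac{z''}{z}\right)^2d\tau\, ,
\end{equation}
where the right side is taken to be infinite if $Q\notin W^1$.
\end{itemize}
The right side of Eq.~(\ref{bound}) is the perturbative formula of Zel'dovich and
Starobinsky \cite{ZS}, which here is an exact lower bound.

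We first translate the conditions on $f$ into conditions on $z$. Let $m=2$ or
$m=5/2$. We use two standard facts: $W^m$ is an algebra that is stable under
smooth functions, and the diffeomorphisms of class $W^{m+1}$ form a group that
preserves $W^m$ \cite{IKT}. If $f$ is positive and in $W^m$, the equations
$d\ln a/d\rho=-1/(3f)$ and $d\tau/d\rho=-1/(3aHf)$ show that $a(\rho)$ and
$\tau(\rho)$ are in $W^{m+1}$, so $\ln z(\tau)$ is in $W^m$. Conversely, if
$\ln z\in W^m$, the equations $\rho'=-3H^3z^2/a$ and $a'=a^2H$ show that
$\rho(\tau)$ and $a(\tau)$ are in $W^{m+1}$, with $\rho'<0$. Then $f=H^2z^2/a^2$
is positive and in $W^m$. It remains to prove Eq.~(\ref{bound}) and the
equivalences
\begin{equation}\label{equiv}
\mathcal N<\infty\ \Longleftrightarrow\ Q\in W^1\, ,\qquad
\mathcal E<\infty\ \Longleftrightarrow\ Q\in W^{3/2}\, .
\end{equation}

The coefficient $A_k$ is an entire function of $k$. For $\mathrm{Im}\,k\geq0$,
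Eq.~(\ref{mode}) gives
\begin{equation}
\left(\mathrm{Re}\,\zeta^*\Pi\right)'
=\mathrm{Im}\,k\left(z^2|\zeta|^2+z^{-2}|\Pi|^2\right)
\geq2\,\mathrm{Im}\,k\;\mathrm{Re}\,\zeta^*\Pi\, .
\end{equation}
Hence $e^{-2\tau\,\mathrm{Im}\,k}\,\mathrm{Re}\,\zeta^*\Pi$ does not decrease. It
equals $1$ at early times and $|A_k|^2-|B_k|^2e^{-4\tau\,\mathrm{Im}\,k}$ at late
times, so $|A_k|\geq1$. Thus $\ln|A_k|$ is non-negative and harmonic in the upper
half-plane, and continuous up to the real axis. Its Poisson representation at
$k=i\sigma$ is
\begin{equation}\label{poisson}
\ln A_{i\sigma}=c_0\sigma+\frac{\sigma}{\pi}\int_0^\infty
\frac{L(k)\,dk}{k^2+\sigma^2}\, ,\qquad L(k)=\ln\left(1+|B_k|^2\right) ,
\end{equation}
with $c_0\geq0$. We used that $\zeta$, $\Pi$ and $A_{i\sigma}$ are positive for
$k=i\sigma$.

To see that $c_0=0$, take a smooth positive function $h$ with
$z^2\leq h\leq z^2+\delta$ and $h=z^2$ outside $J$. For $k=i\sigma$, the quantity
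$E=h\zeta^2+\Pi^2/h$ satisfies
$E'\leq[\sigma(h/z^2+z^2/h)+|h'/h|]E$. It equals $2e^{2\sigma\tau}$ at early times
and is at least $2A_{i\sigma}^2e^{2\sigma\tau}$ at late times. Letting
$\sigma\to\infty$, we get $2c_0\leq\int(h/z^2+z^2/h-2)\,d\tau$. This tends to zero
with $\delta$ by dominated convergence, since $z^{-2}$ is integrable.

For $k=i\sigma$ we now define $y(\tau)$ by $e^y=\Pi/(z^2\zeta)$. It vanishes at
early times and decays exponentially at late times. Equation (\ref{mode}) becomes
\begin{equation}\label{yeq}
\left[\ln(\zeta\Pi)\right]'=2\sigma\cosh y\, ,\qquad
\left[\ln(\Pi/\zeta)\right]'=\left(y+2\ln z\right)'=-2\sigma\sinh y\, .
\end{equation}
The first relation gives $\ln A_{i\sigma}=\sigma\int(\cosh y-1)\,d\tau$, and so
\begin{equation}\label{sum0}
\sigma^2\int(\cosh y-1)\,d\tau
=\frac1\pi\int_0^\infty\frac{\sigma^2}{k^2+\sigma^2}\,L(k)\,dk\, .
\end{equation}

Suppose that $\mathcal N<\infty$. Since $L\leq|B_k|^2$, the right side of
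Eq.~(\ref{sum0}) is bounded as $\sigma\to\infty$. Therefore
$\|y\|_{L^2}=O(1/\sigma)$, and $y+2\ln z$ converges to $2\ln z$ locally in $L^2$.
Its derivative is $-2\sigma\sinh y$. By Eq.~(\ref{sum0}), the part of this function
on the set $|y|\leq1$ is bounded in $L^2$, and the part on the set $|y|>1$ is
$O(1/\sigma)$ in $L^1$. Taking a weak limit, we find that the distributional
derivative $Q$ of $\ln z$ is in $L^2$. In particular $\ln z$ is bounded, and $f$
has no zeros.

The second relation in Eq.~(\ref{yeq}) can now be written as
$Q=-\sigma\sinh y-y'/2$. The cross term in its square is a total derivative, so
\begin{equation}\label{square}
\int Q^2d\tau=\sigma^2\int\sinh^2y\,d\tau+\frac14\int y'^2d\tau\, .
\end{equation}
It follows that $\sup y^2\leq2\|y\|_{L^2}\|y'\|_{L^2}=O(1/\sigma)$, and that
$y'\to0$ weakly in $L^2$. Thus $-\sigma\sinh y$ tends weakly to $Q$. Its norm is at
most that of $Q$, so the convergence is strong. Consequently $-\sigma y\to Q$ in
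$L^2$ and $2\sigma^2(\cosh y-1)\to Q^2$ in $L^1$. The limit of Eq.~(\ref{sum0}) is
then $\int Q^2d\tau=(2/\pi)\int_0^\infty L\,dk$. We subtract twice
Eq.~(\ref{sum0}) from this, use Eq.~(\ref{square}) and the identity
$\sinh^2y-2(\cosh y-1)=(\cosh y-1)^2$, and multiply by $\sigma^2$. The result is
\begin{equation}\label{sum1}
\int\left[\sigma^2(\cosh y-1)\right]^2d\tau+\frac14\int(\sigma y')^2d\tau
=\frac2\pi\int_0^\infty\frac{\sigma^2k^2}{k^2+\sigma^2}\,L(k)\,dk
\leq4\pi\mathcal N\, .
\end{equation}
Hence $\sigma y'$ is bounded in $L^2$, and $Q\in W^1$. By weak lower
semicontinuity, the lower limit of the left side is at least
$\frac14\int(Q^4+Q'^2)\,d\tau$. This proves Eq.~(\ref{bound}), whose two forms agree
because $z''/z=Q'+Q^2$ and $\int Q^2Q'\,d\tau=0$.

Conversely, let $Q\in W^1$. Then $U=z''/z$ is in $L^2$ and has compact support, and
$v=z\zeta$ solves $v''+(k^2-U)v=0$. Variation of constants in Eq.~(\ref{AB}) gives
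\begin{equation}
A'=\frac{iU}{2k}\left(A+Be^{2ik\tau}\right) ,\qquad
B'=-\frac{iU}{2k}\left(B+Ae^{-2ik\tau}\right) .
\end{equation}
The iteration series converges, and its $j$-th term is $O(k^{-j}/j!)$. With
$I(\tau)=\int_{-\infty}^\tau U\,d\tau'$, we obtain
\begin{equation}\label{born}
B_k=-\frac{i\,\hat U(2k)}{2k}+\frac{\hat V(2k)}{4k^2}+O(k^{-3})\, ,\qquad
V=\left[2I-I(\infty)\right]U\in L^2\, .
\end{equation}
By Plancherel's theorem, $\mathcal N$ is finite. Moreover, the last two terms are
square integrable at large $k$ with the weight $k^3$. So $\mathcal E$ is finite
exactly when $U\in W^{1/2}$, which means $Q\in W^{3/2}$ because $Q^2\in W^1$. Since
$\mathcal E<\infty$ implies $\mathcal N<\infty$, the proof of Eq.~(\ref{equiv}) is
complete.

The bound (\ref{bound}) also covers fluids that violate Eq.~(\ref{integrable}), for
which the mode equation does not fix the continuation. Approximate such a
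background pointwise by smooth positive functions $z_j$, with $Q_j$ supported in a
fixed interval. If $\mathcal N_j$ were bounded along a subsequence, $\ln z_j$ would
be bounded in $W^2$, and $\ln z$ would be in $W^2$. So whenever $f$ has a zero or
fails to be in $W^2$, the number of quanta diverges as the smoothing is removed,
however the smoothing is chosen.

For gravitons, Eq.~(\ref{equiv}) applies with $Q=a'/a$. Their number is finite at
every Type IV singularity, and their energy is finite exactly when
$p(\tau)\in W^{1/2}$.

\section{Primordial spectra for Type IV singularities with $\rho+p>0$}

Consider now a single power-law singularity, at which $H_s>0$ and $\epsilon_s>0$.
Let $s=\tau-\tau_s$ and $k_s=a_sH_s$. Upper signs refer to $s>0$ and lower signs to
$s<0$. We assume that $\alpha>1$ is not an integer and that
\begin{equation}\label{ansatz}
\ln\epsilon=\ell(s)+\lambda_\pm|k_ss|^{\alpha-1}+\varpi(s)\, .
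\end{equation}
Here $\ell$ is smooth, $\lambda_+$ and $\lambda_-$ are not both zero, and
$\varpi^{(j)}=O(|s|^{\alpha-1+\delta-j})$ for all $j\geq0$ and some $\delta>0$.
Differentiation of the background equations shows that this form holds for
\begin{equation}
H=f_1(t)+b_\pm(t)\,|t-t_s|^\alpha\, ,\qquad
\lambda_\pm=\pm\frac{\alpha\,b_\pm(t_s)}{H_s^{\alpha-1}\dot H_s}\, ,
\end{equation}
with smooth $f_1$, $b_\pm$ and $\dot f_1(t_s)<0$. It also holds when $f(\rho)$ is
positive and is a smooth function, on each side, of $\rho$ and
$|\rho-\rho_s|^{\alpha-1}$, with a smooth regular part. The amplitudes
$\lambda_\pm$ need not be small.

In the variables $X=(z\zeta+\Pi/z)/2$ and $Y=(z\zeta-\Pi/z)/2$, Eq.~(\ref{mode})
reads
\begin{equation}\label{XY}
X'=-ikX+QY\, ,\qquad Y'=ikY+QX\, ,\qquad |X|^2-|Y|^2=1\, .
\end{equation}
The function $Q\sim|s|^{\alpha-2}$ is integrable for every $\alpha>1$, and
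$(|X|+|Y|)'\leq|Q|(|X|+|Y|)$. As in Ref.~\cite{visser}, this gives
\begin{equation}
e^{-\int|Q|d\tau}\leq|z\zeta|\leq e^{\int|Q|d\tau}
\end{equation}
for all $k$ and $\tau$. The transfer matrix across $J$ is also analytic in $k$.
The singularity therefore produces no divergence in the power spectrum or in the
spectral index, even when all of $\epsilon_V$, $\eta_V$ and $\xi_V^2$ diverge.

Its actual imprint is an oscillating tail. We show that, as $k\to\infty$,
$A_k\to1$ and
\begin{align}
B_k&=\frac i2\,\Gamma(\alpha)
\left(\lambda_+e^{-i\pi\alpha/2}+\lambda_-e^{i\pi\alpha/2}\right)
\left(\frac{k_s}{2k}\right)^{\alpha-1}e^{-2ik\tau_s}\,[1+o(1)]\, ,\label{Bs}\\
B^T_k&=\frac{\epsilon_s}{2}\left(\frac{k_s}{k}\right)^2B_k\,[1+o(1)]\, ,\label{Bt}
\end{align}
where $B_k^T$ is the graviton coefficient. The bracket containing $\lambda_\pm$
cannot vanish, since $\alpha$ is not an integer.

Write $\alpha-1=n+\theta$, with $n\geq0$ an integer and $0<\theta<1$. We have
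$\ln z=\ln a+\frac12\ln\epsilon+\mathrm{const}$, and $\ln a$ is two orders smoother
than $\epsilon$. Hence $Q,\dots,Q^{(n-1)}$ are absolutely continuous, and
\begin{equation}\label{Qn}
Q^{(n)}=(\pm1)^{n+1}\frac{\lambda_\pm k_s^{\alpha-1}\Gamma(\alpha)}{2\,\Gamma(\theta)}
\,|s|^{\theta-1}+g(s)\, ,\qquad |g|+|sg'|\leq C|s|^{\theta_1-1}\, ,
\end{equation}
near $s=0$, for some $\theta_1$ with $\theta<\theta_1<1$. Split the integration at
$|s|=1/k$ and integrate by parts outside. This shows that
$\int^\tau Q^{(n)}e^{-2ik\tau'}d\tau'=O(k^{-\theta})$ uniformly in $\tau$, and that
$g$ contributes only $O(k^{-\theta_1})$.

The ratio $R=Y/X$ satisfies $|R|<1$ and $R'=2ikR+Q(1-R^2)$. Its adiabatic
approximation of order $n$ is
\begin{equation}
R_n=\sum_{j=1}^n\frac{w_j}{(2ik)^j}\, ,\qquad w_1=-Q\, ,\qquad
w_{j+1}=w_j'+Q\sum_{l=1}^{j-1}w_lw_{j-l}\, ,
\end{equation}
with $R_0=0$. The difference $D=R-R_n$ vanishes at early times and obeys
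\begin{equation}\label{Deq}
D'=2ikD-Q\,(R+R_n)\,D+\frac{Q^{(n)}+G}{(2ik)^n}\, .
\end{equation}
Here $G$ is a polynomial in $1/k$ and $Q,\dots,Q^{(n-1)}$ that vanishes with $Q$.
Since $G'$ is integrable, $\int^\tau Ge^{-2ik\tau'}d\tau'=O(1/k)$. Gronwall's
inequality, applied to the integral form of Eq.~(\ref{Deq}), gives
$D=O(k^{-n-\theta})=O(k^{1-\alpha})$ uniformly in $\tau$. Then $R+R_n=o(1)$, so the
second term on the right side contributes $o(k^{1-\alpha})$. At late times $R_n=0$
and $R=e^{2ik\tau}B_k/A_k$, while $A_k=\exp\int QR\,d\tau\to1$. Therefore
\begin{equation}\label{Blead}
B_k=\frac{1}{(2ik)^n}\int Q^{(n)}e^{-2ik\tau}d\tau+o(k^{1-\alpha})\, .
\end{equation}
Inserting Eq.~(\ref{Qn}) and using
$\int_0^\infty s^{\theta-1}e^{\mp2iks}ds=\Gamma(\theta)(\pm2ik)^{-\theta}$, we obtain
Eq.~(\ref{Bs}). For gravitons, $(a'/a)'=a^2H^2(1-\epsilon)$. The leading singular
part of $(a'/a)^{(n+2)}$ is thus $-2\epsilon_sk_s^2$ times that of $Q^{(n)}$, and
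Eq.~(\ref{Blead}) with $n+2$ in place of $n$ gives Eq.~(\ref{Bt}).

Let $\zeta_{\rm out}$ be the adiabatic mode of the smooth era that follows $J$. Let
$\mathcal P_{\rm out}$ be its spectrum and $\vartheta$ its phase at the time of
evaluation. The exact spectrum is
$\mathcal P_\zeta=\mathcal P_{\rm out}|A_k+B_ke^{-2i\vartheta}|^2$. If slow roll
continues after $J$, and $\tau=0$ at the end of inflation, then
$e^{-2i\vartheta}=-1$ on super-Hubble scales at lowest order in slow roll. To this
order in the phase, and for $k\gg k_s$,
\begin{equation}\label{ring}
\frac{\mathcal P_\zeta}{\mathcal P_{\rm out}}-1\simeq
\Gamma(\alpha)\left(\frac{k_s}{2k}\right)^{\alpha-1}
\left[\lambda_+\sin\left(2k|\tau_s|-\frac{\pi\alpha}{2}\right)
+\lambda_-\sin\left(2k|\tau_s|+\frac{\pi\alpha}{2}\right)\right] .
\end{equation}
The frequency determines $\tau_s$, the envelope determines $\alpha$, and the
amplitude and phase determine $\lambda_\pm$. At $\alpha=2$, Eq.~(\ref{Bs}) reduces to
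the known $1/k$ tail of a kink in the inflaton potential \cite{staro92}. The ratio
(\ref{Bt}) is independent of $\alpha$ and $\lambda_\pm$. Relations between scalar and
tensor features were considered, to first order in the feature, in
Ref.~\cite{palma}.

In agreement with section II, Eqs.~(\ref{Bs}) and (\ref{Bt}) give the following
classification of the non-integer exponents.
\begin{itemize}
\item For $1<\alpha\leq5/2$, the number and the energy of the curvature quanta are
both infinite.
\item For $5/2<\alpha<3$, their number is finite and their energy is infinite.
\item For $\alpha>3$, both are finite. This includes the range $3<\alpha<4$, in
which $\xi_V^2$ diverges.
\item For every $\alpha>1$, the number and the energy of the gravitons are finite.
\end{itemize}

\section{Type IV singularities with $\rho+p=0$}

In several of the explicit models of Ref.~\cite{NOO}, $\dot H$ vanishes at the
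singularity. When they obey the null energy condition, they have the local form
\begin{equation}\label{deg}
H=H_s\mp b_\pm(t)\,|t-t_s|^\alpha\, ,
\end{equation}
where $b_\pm$ are smooth and positive, and $\alpha>1$ is not an integer. The EoS is
$f\propto|\rho-\rho_s|^{(\alpha-1)/\alpha}$ near $\rho_s$ if $H_s>0$, and
$f\propto\rho^{(\alpha-1)/(2\alpha)}$ if $H_s=0$. With $x=|\tau-\tau_s|$, the first
case gives
\begin{equation}\label{weight}
z^2=z_\pm^2\,x^\mu h_\pm(x)\, ,\qquad \mu=\alpha-1\, ,
\end{equation}
where $z_\pm$ are constants, $h_\pm(0)=1$, and $h_\pm'$ is bounded. In the second
case we use the symmetry $(\zeta,\Pi,z)\to(\Pi,\zeta,1/z)$ of Eq.~(\ref{mode}), which
only changes the sign of $B_k$. This brings us to Eq.~(\ref{weight}) with
$\mu=\alpha+1$.

By section II, smoothing cannot remove the divergence of $\mathcal N$. If $z$ is
modified only for $x<\delta$, then $|Q|\simeq\mu/(2x)$ just outside this region, and
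Eq.~(\ref{bound}) gives
\begin{equation}
\mathcal N\geq\frac{\mu^2(\mu^2+4)}{384\pi\,\delta^3}\,[1+o(1)]
\qquad\text{as }\delta\to0\, .
\end{equation}
For $\mu>1$, however, the mode equation does not fix the continuation, and one might
hope to avoid the divergence by a suitable junction condition. We now show that this
is impossible.

On each side, the general solution is $z_\pm\zeta=u_\pm\phi_\pm+v_\pm\psi_\pm$. The
functions $\phi_\pm\simeq1$ and $\psi_\pm\simeq x^{1-\mu}/(1-\mu)$ are entire in
$k^2$ and are constructed in the appendix. We allow any rule
\begin{equation}\label{junction}
\begin{pmatrix}u_+\\ v_+\end{pmatrix}=M(k^2)\begin{pmatrix}u_-\\ v_-\end{pmatrix} ,
\qquad \det M=-1\, ,
\end{equation}
in which the entries of $M$ are real rational functions of $k^2$. This includes every
linear, isotropic condition with finitely many spatial derivatives, and inverse
Laplacians are also allowed. The determinant condition preserves the canonical
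commutator, its sign being due to the fact that $x$ runs backwards before the
singularity. The result is the following.
\begin{itemize}
\item For every such rule, either $|B_k|\to\infty$ as $k\to\infty$, or there is a
real $d\neq0$ such that
\begin{equation}\label{cot}
\lim_{k\to\infty}|B_k|^2=\cot^2\frac{\pi\alpha}{2}
+\frac{(d-1/d)^2}{4\sin^2(\pi\alpha/2)}\, .
\end{equation}
\item The smallest possible limit is $\cot^2(\pi\alpha/2)>0$, and it is attained by
$M=\mathrm{diag}(1,-1)$. In all cases $\mathcal N=\mathcal E=\infty$.
\end{itemize}

To prove this, put $\nu=(\mu-1)/2$, which is not an integer. In the appendix we show
that, in the region where $Q$ has been switched off,
\begin{equation}\label{far}
\frac{z}{z_\pm}\,\phi_\pm=C_1k^{-\nu-1/2}\left[e_1+o(1)\right] ,\qquad
\frac{z}{z_\pm}\,\psi_\pm=C_2k^{\nu-1/2}\left[e_2+o(1)\right] .
\end{equation}
Here $e_1=\cos(kx-\pi\nu/2-\pi/4)$ and $e_2=\cos(kx+\pi\nu/2-\pi/4)$, the nonzero
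constants $C_1$, $C_2$ depend only on $\nu$, and $o(1)$ denotes a combination of
$\cos kx$ and $\sin kx$ whose coefficients tend to zero. Let $T$ be the real matrix
that maps the coefficients of $\cos kx$ and $\sin kx$ before the singularity to those
after it. Its singular values are $|A_k|\pm|B_k|$, so
$\mathrm{tr}\,T^{\mathsf T}T=2+4|B_k|^2$. By Eq.~(\ref{far}),
\begin{equation}
T=S_+KS_-^{-1}\, ,\qquad
K=\begin{pmatrix}M_{11}&(C_1/C_2)\,k^{-2\nu}M_{12}\\
(C_2/C_1)\,k^{2\nu}M_{21}&M_{22}\end{pmatrix} .
\end{equation}
The matrices $S_\pm$ tend to the matrix $S$ whose columns are the coefficients of
$e_1$ and $e_2$. These are unit vectors with scalar product $c=\cos\pi\nu$, so $S$ is
invertible.

Each nonzero entry of $M$ is asymptotic to a multiple of an even power of $k$, and
$2\nu$ is not an even integer. Each off-diagonal entry of $K$ therefore tends to zero
or to infinity in modulus. If any entry of $K$ tends to infinity, so does $|B_k|$.
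Otherwise $K\to\mathrm{diag}(d,-1/d)$ for some $d$. With
$S^{\mathsf T}S=\left(\begin{smallmatrix}1&c\\ c&1\end{smallmatrix}\right)$, we then
find
\begin{equation}
2+4|B_k|^2\to\mathrm{tr}\left[K^{\mathsf T}S^{\mathsf T}S\,K\,(S^{\mathsf T}S)^{-1}\right]
=\frac{d^2+d^{-2}+2c^2}{1-c^2}\, .
\end{equation}
For both values of $\mu$ we have $c^2=\cos^2(\pi\alpha/2)$, and Eq.~(\ref{cot})
follows.

For $H_s>0$ and $1<\alpha<2$, condition (\ref{integrable}) holds. Continuity of
$\zeta$ and $\Pi$ then selects $M=\mathrm{diag}(d,-1/d)$, with
$d^2=b_+(t_s)/b_-(t_s)$. For an exact symmetric power law with this matching, the
cotangent was found by Tolley and Turok \cite{TT} in a regularized big crunch.
Equation (\ref{cot}) shows that it is the minimum over all local junction conditions,
for every non-integer exponent and for the full time-dependent background. As a
function of $\alpha$, the minimum vanishes only at the odd integers. There,
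Eq.~(\ref{deg}) with $b_+=b_-$ is not singular at all.

\section{Observational indices for a viable singular EoS model}

The preceding sections tell us to place the singularity at a point with $f>0$, and to
take $\alpha>3$. We start from the polynomial EoS
\begin{equation}\label{f0}
f_0(\rho)=\frac43\,\rho\,\Delta^3\, ,\qquad \Delta=1-\frac{\rho}{\rho_0}\, ,
\end{equation}
which during inflation belongs to the class $1+p/\rho\propto N^{-3/2}$ of
Ref.~\cite{mukhanov}. It gives $\epsilon=2\Delta^3$ and
$d\Delta/d\ln a=4\Delta^3(1-\Delta)$. Inflation ends at $\Delta=2^{-1/3}$, after which
$p/\rho\to1/3$. The number of $e$-folds remaining is
\begin{equation}
N(\rho)=\frac14\left(\frac{1}{2\Delta^2}+\frac1\Delta+\ln\frac{1-\Delta}{\Delta}
-C_e\right) ,\qquad C_e\simeq0.706\, .
\end{equation}
We choose a density $\rho_s$, put $q=N(\rho_s)-N(\rho)$, and define the singular
fluid by
\begin{equation}\label{model}
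f(\rho)=\frac{f_0(\rho)}{1+\lambda\,\mathrm{sgn}(q)\,|q|^{\alpha-1}\chi(q)}\, .
\end{equation}
Here $0<|\lambda|\leq1/2$, and $\chi$ is a smooth even function with $0\leq\chi\leq1$
that equals $1$ near $q=0$ and vanishes for $|q|\geq1$. Since
$d\ln a=(f_0/f)\,dq$ and the added term is odd, the total number of $e$-folds is
unchanged.

The fluid (\ref{model}) has a Type IV singularity of the form (\ref{ansatz}), with
$\lambda_\pm=\mp\lambda$. Take $\alpha=10/3$ and $N(\rho_s)=20$. Then $\xi_V^2$
diverges at $\rho_s$, but $\epsilon$ stays of order $10^{-3}$, so inflation continues,
and $\mathcal E$ is finite. By Eq.~(\ref{ring}), the tail of the spectrum is modulated
by $-\sqrt3\,\lambda\,\Gamma(10/3)\,(k_s/2k)^{7/3}\cos(2k|\tau_s|)$.

Let $\tau_1$ be the time at which $q=-1$, and let $k_1$ be the value of $aH$ at that
time. For later times,
\begin{equation}
\zeta(\tau)=\zeta(\tau_1)+z^2(\tau_1)\zeta'(\tau_1)\int_{\tau_1}^\tau\frac{d\tau'}{z^2}
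-k^2\int_{\tau_1}^\tau\frac{d\tau'}{z^2}\int_{\tau_1}^{\tau'}z^2\zeta\,d\tau''\, .
\end{equation}
For $k\ll k_1$, the preceding slow-roll era gives
$\zeta'(\tau_1)=O(k^2/k_1)\,\zeta(\tau_1)$. No derivative of $z$ appears in the
integrals, and at each density the singular term changes $z^2$ by a bounded factor.
Both corrections are therefore of relative order $k^2/k_1^2$, with or without the
singular term, and the same argument applies to the tensor modes. This is negligible
on the scales of the microwave background. The indices on these scales are those of
Eq.~(\ref{f0}), which at leading order in slow roll are
\begin{equation}
n_s=1-12\Delta^2+8\Delta^3\, ,\qquad r=32\Delta^3\, ,\qquad
\frac{dn_s}{d\ln k}=-96\Delta^4(1-\Delta)^2\, .
\end{equation}
For $\Delta=1/20$, which corresponds to $N\simeq55.6$, we obtain
\begin{equation}
n_s\simeq0.971\, ,\qquad r\simeq0.004\, ,\qquad
\frac{dn_s}{d\ln k}\simeq-5.4\times10^{-4}\, .
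\end{equation}
The scale $\rho_0$ is fixed by the observed amplitude. The spectral index is within
$1\sigma$ of the combined ACT value $0.9743\pm0.0034$ \cite{ACT} and within
$1.5\sigma$ of the Planck value $0.9649\pm0.0042$ \cite{planck}. The
tensor-to-scalar ratio satisfies the bound $r<0.036$ \cite{BK}.

\section{Conclusions}

We have answered, for linear quantum perturbations, the question of
Ref.~\cite{NOO} about the meaning of the divergent slow-roll parameters. When
$\rho+p>0$, these divergences do not end inflation and do not make any mode or
spectral index diverge. The obstruction lies in the sum over short wavelengths.
The curvature quanta carry finite energy exactly when the EoS function is positive
and of Sobolev class $5/2$. For a power law this means $\alpha>3$, so the condition
$\alpha>4$ obtained from the slow-roll parameters is stronger than necessary.

The slow-roll condition is also not sufficient if $\rho+p$ is allowed to vanish.
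The evolutions (\ref{deg}) produce infinitely many quanta for every non-integer
$\alpha$, however large, under any local junction condition and in the limit of any
smoothing with $\rho+p>0$. Viable singular inflation nevertheless exists, as the
fluid (\ref{model}) shows, and its signature is the oscillating tail (\ref{ring}).

Our results concern linear perturbations on backgrounds that obey the null energy
condition. Finite $\mathcal E$ is a necessary condition for consistency, and
interactions may impose further ones. Those conditions, and singularities at which
the fluid crosses the phantom divide, remain to be studied.

\section*{Appendix}

Here we construct the solutions $\phi$ and $\psi$ and derive Eq.~(\ref{far}).
Asymptotics of this kind are familiar for perturbed Bessel operators \cite{KT}. We
work on one side and set $z_\pm=1$, so that $z^2=x^\mu h(x)$, where $\mu>0$ is not an
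odd integer. Define
\begin{equation}
(\mathcal Tu)(x)=\int^x\frac{dx'}{z^2}\int_0^{x'}z^2u\,dx''\, ,\qquad
\psi_0=\int^x\frac{dx'}{z^2}\, .
\end{equation}
Each unspecified lower limit is $0$ if the integral converges there, and is a fixed
$x_0>0$ otherwise. The two solutions are
\begin{equation}\label{series}
\phi=\sum_{n\geq0}(-k^2)^n\,\mathcal T^n1\, ,\qquad
\psi=\sum_{n\geq0}(-k^2)^n\,\mathcal T^n\psi_0\, .
\end{equation}
Only finitely many integrals start at $x_0$. A change of $x_0$ therefore adds to
$\psi$ a polynomial in $k^2$ times $\phi$, and leaves the class of rules
(\ref{junction}) unchanged.

If $u=x^\gamma[1+o(1)]$ as $x\to0$, with $\gamma+\mu+1>0$ and $\gamma\neq-2$, then
\begin{equation}
\mathcal Tu=\frac{x^{\gamma+2}}{(\gamma+\mu+1)(\gamma+2)}\,[1+o(1)]\, .
\end{equation}
Similarly, $|u|\leq x^\gamma$ on $(0,x_0]$ implies that $|\mathcal Tu|$ is bounded
there by a fixed constant times the modulus of this leading term. The exponents that
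occur are $\gamma=2n$ and $\gamma=2n+1-\mu$, and none of them equals $-2$. By
induction, each term of Eq.~(\ref{series}) has the same leading power as for $h=1$,
with the same coefficient, and it is bounded by $C^{n+1}/(n!)^2$ times $k^{2n}$ times
that power. The same holds after applying $x\,d/dx$. The series thus converge, and
their limit at $x\to0$ gives the Wronskian $z^2(\phi\,\psi_x-\psi\,\phi_x)=1$.

Set $x=1/k$ and let $k\to\infty$. By dominated convergence of the series, the values
and first derivatives of $\phi$ and $\psi$ at this point, rescaled by the appropriate
powers of $k$, approach those of the solutions for $h=1$,
\begin{equation}\label{bessel}
z\phi=\Gamma(1+\nu)\left(\frac2k\right)^{\nu}\sqrt x\,J_\nu(kx)\, ,\qquad
z\psi=-\frac{\Gamma(1-\nu)}{2\nu}\left(\frac k2\right)^{\nu}\sqrt x\,J_{-\nu}(kx)\, .
\end{equation}

It remains to propagate these data from $x=1/k$ to a point $x_1$ beyond which $Q=0$.
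We use Eq.~(\ref{XY}) with $x$ as the time variable, and write $Q=\mu/(2x)+Q_1$, where
$Q_1$ is integrable on $(0,x_1)$. For $Q_1=0$, the Bessel solutions provide a
fundamental matrix $F(kx)$. For $kx\geq1$, this matrix and its inverse are bounded,
and $F=\mathrm{diag}(e^{-ikx},e^{ikx})F_\infty+O(1/kx)$ with $F_\infty$ constant. The
coefficients of a solution in this basis evolve with the generator
\begin{equation}
\Omega=Q_1F^{-1}\begin{pmatrix}0&1\\ 1&0\end{pmatrix}F
=Q_1\left[\Omega_+e^{2ikx}+\Omega_-e^{-2ikx}+O(1/kx)\right] ,
\end{equation}
where $\Omega_\pm$ are constant matrices. The $L^1$ norm of $\Omega$ is bounded
uniformly in $k$. Its primitive $\int_{1/k}^x\Omega\,dx'$ tends to zero uniformly in
$x\leq x_1$, by the Riemann-Lebesgue lemma for the first two terms and by dominated
convergence for the last. One integration by parts in the integral equation for the
coefficients then shows that they change by a relative amount $o(1)$. Finally,
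$J_{\pm\nu}(kx)\simeq\sqrt{2/(\pi kx)}\cos(kx\mp\pi\nu/2-\pi/4)$ at $x=x_1$, and
Eq.~(\ref{bessel}) gives Eq.~(\ref{far}).

\end{document}
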